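\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\fr}{\mathfrak}
\newcommand{\op}{\operatorname}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corol}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{question}[lemma]{Question}

\begin{document}
\title[Geodesic orbit metrics on compact Lie groups]{A short proof of natural reductivity for geodesic orbit metrics on compact simple Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Souris proved that a $G\times K$-geodesic orbit metric on a compact simple Lie group $G$ is naturally reductive whenever $K$ is a regular subgroup. His proof depends on the classification of geodesic orbit spaces of positive Euler characteristic. We give a short proof from the definitions, with no classification and no case analysis. A further elementary argument removes the assumptions that $K$ is regular and that $G$ is simple. In particular, a left-invariant metric on a compact connected simple Lie group is geodesic orbit exactly when it is naturally reductive.
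\end{abstract}
\maketitle

\section{Introduction}

A Riemannian manifold is a \emph{geodesic orbit manifold}, or \emph{g.o. manifold}, if each of its geodesics is an orbit of a one-parameter group of isometries. Every \emph{naturally reductive manifold} has this property, and the converse fails in general (\cite{KoVa}). For left-invariant Einstein metrics on compact Lie groups, D'Atri and Ziller asked for examples that are not naturally reductive (\cite{DaZi}), and Nikonorov asked for examples that are not geodesic orbit (\cite{NikEin}). The two problems are linked by the following question.

\begin{question}\label{question}
Must a left-invariant g.o. metric on a compact connected simple Lie group be naturally reductive?
\end{question}

\noindent The answer is known to be positive for metrics arising from generalized Wallach spaces (\cite{CheCheDe}) and from flag manifolds (\cite{CheCheWo}), and for the group $G_2$ (\cite{SoG2}). A broad result of this kind is due to Souris (\cite{So}). To state it, let $K$ be a closed subgroup of $G$, and let $G\times K$ act on $G$ by $(x,y)\cdot z=xzy^{-1}$.

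\begin{definition}
A $G\times K$-invariant metric on $G$ is $G\times K$-geodesic orbit if each geodesic has the form $t\mapsto \exp(tV)\,z\exp(-tW)$ with $z\in G$, $V\in\fr g$ and $W\in\fr k$. The subgroup $K$ is regular if $[\fr t,\fr k]\subseteq\fr k$ for some Cartan subalgebra $\fr t$ of $\fr g$.
\end{definition}

\begin{theorem}\label{main}\emph{(\cite[Theorem 1.4]{So})}
Let $G$ be a compact connected simple Lie group and let $K$ be a closed regular subgroup. Then every $G\times K$-g.o. metric on $G$ is naturally reductive.
\end{theorem}

The proof in \cite{So} splits the metric along the normalizer of $K$ and passes to the full isometry group by the Ochiai--Takahashi theorem. It then applies the classification of g.o. spaces of positive Euler characteristic (\cite{AlNik}) and the description of naturally reductive metrics in \cite{DaZi}. Two infinite families remain. They are settled by a covering argument and the theorem of \cite{CheCheWo}, which in turn rests on the classification in \cite{AlAr} and on computations in the root systems $B_l$ and $C_l$.

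Our purpose is to prove Theorem \ref{main} without any of these results. We use only the root space decomposition of a compact Lie algebra and the fact that a Killing field has constant inner product with the velocity of a geodesic.

\subsection{Overview of the proof and additional results}

Let $H$ be the largest subgroup of $G$ whose right translations are isometries, and write $\fr g=\fr h\oplus\fr m$. The g.o. condition attaches to each vector $P\in \fr g$ a vector $W\in\fr h$, and $W$ necessarily commutes with the $\fr h$-component of $P$. If that component is a regular element of a Cartan subalgebra of $\fr h$, then $W$ lies in the same Cartan subalgebra. Letting the component tend to zero, we find that for $P\in\fr m$ the vector $W$ can be chosen in \emph{any prescribed} Cartan subalgebra of $\fr h$ (Lemma \ref{key}).

When $K$ is regular, such a $W$ preserves every root plane of $\fr g$. This forces root planes in $\fr m$ with different metric coefficients to commute. Since $\fr g$ is simple, there is only one coefficient, and the theorem follows.

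The same lemma, with a little more work, gives a stronger statement.

\begin{theorem}\label{general}
Let $G$ be a compact connected Lie group and let $K$ be any closed subgroup. Then every $G\times K$-g.o. metric on $G$ is naturally reductive.
\end{theorem}

\begin{corol}\label{answer}
A left-invariant metric on a compact connected simple Lie group is geodesic orbit if and only if it is naturally reductive.
\end{corol}

This answers Question \ref{question}, so the problems of D'Atri--Ziller and of Nikonorov coincide on compact simple Lie groups. The corollary contains the applications to Einstein metrics in \cite[Theorems 1.6 and 1.7]{So}, and it covers the triple $(\fr{so}(8),\fr{so}(7),\fr g_2)$ left open there. We have not found it in the literature. The recent classification in \cite{CCYZ} concerns simple transitive groups, and so does not include the action of $G\times K$.

The closest precedent for our argument is the work of Chen, Chen and Wolf \cite[Section 3]{CheCheWo}. For the two families mentioned above, they use the commutation relation for $W$, with one explicit Cartan element, to exclude one root component of $W$. What we add is the use of regular elements and the passage to the limit, which exclude all root components at once in every group.

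Several other ingredients are known, and we reprove them for completeness. Lemma \ref{necessary} is the necessary half of the criterion of \cite{NikEin} and \cite{So}, together with a form of the normalizer lemma of \cite{NikAn} and \cite{So}. Lemma \ref{sufficient} is the familiar fact that a linear equivariant geodesic graph gives natural reductivity (see \cite{KoVa}). Testing the g.o. condition on a sum of two eigenvectors is standard (see \cite{AlNik}, \cite{SoG2}).

Theorem \ref{general} is proved by showing that $W$ can be chosen linear in $P$. The same strategy appears, with different hypotheses and a different mechanism, in \cite[Lemma 3.6]{CCYZ}. The theorem may also be viewed as a counterpart, for quadratic Hamiltonians, of Knop's description of the center of $U(\fr g)^{\fr k}$ in terms of the centers of $U(\fr g)$ and $U(\fr k)$ (\cite{Kn}). We use neither result.

\subsection{Structure of the paper}
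Section \ref{prelim} fixes the notation. Section \ref{go} contains the two standard criteria and the key lemma. Theorem \ref{main} is proved in Section \ref{proof}. Section \ref{arbitrary}, which is not needed for Theorem \ref{main}, proves Theorem \ref{general} and Corollary \ref{answer}.

\section{Preliminaries on invariant metrics on Lie groups}\label{prelim}

Let $G$ be a compact connected Lie group. Fix an $\op{Ad}$-invariant inner product $Q$ on $\fr g$, so that $Q([X,Y],Z)=Q(X,[Y,Z])$. Orthogonality and symmetry refer to $Q$. A left-invariant metric $g$ is given by an inner product $\langle X,Y\rangle=Q(\Lambda X,Y)$ on $\fr g$, with $\Lambda$ symmetric and positive definite. We set
\[
A=\Lambda^{-1},\qquad F(P)=[P,AP],\qquad H=\{h\in G:\op{Ad}_hA=A\op{Ad}_h\}.
\]
The subgroup $H$ is closed, and $g$ is $G\times K$-invariant exactly when $K\subseteq H$. Let $\fr h$ be the Lie algebra of $H$ and let $\fr m=\fr h^{\perp}$. Then $[\fr h,\fr m]\subseteq\fr m$.

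For $Z\in\fr g$, the operator $A\op{ad}_Z-\op{ad}_ZA$ is symmetric, and its quadratic form is $P\mapsto 2Q([Z,P],AP)=2Q(Z,F(P))$. Therefore
\begin{equation}\label{h}
Z\in\fr h\quad\Longleftrightarrow\quad Q(Z,F(P))=0\ \text{ for all }P\in\fr g.
\end{equation}
In particular, $F$ takes its values in $\fr m$.

We recall two textbook facts on Cartan (that is, maximal abelian) subalgebras. If $\fr s$ is a Cartan subalgebra of $\fr h$, then its \emph{regular} elements, those whose centralizer in $\fr h$ equals $\fr s$, are dense in $\fr s$. If $\fr t$ is a Cartan subalgebra of $\fr g$, there is an orthogonal decomposition
\[
\fr g=\fr t\oplus\bigoplus_{\alpha>0}\fr g_\alpha ,
\]
where the \emph{root planes} $\fr g_\alpha$ are non-trivial, irreducible, pairwise inequivalent real $\fr t$-modules, and $[\fr g_\alpha,\fr g_\alpha]\subseteq\fr t$.

\section{Geodesic orbit Lie groups}\label{go}

\subsection{Two standard criteria}

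\begin{lemma}\label{necessary}
Let $g$ be a $G\times K$-g.o. metric. Then for each $P\in\fr g$ there is $W\in\fr k$ with $F(P)=[W,P]$. Moreover, $\fr h$ contains the centralizer of $\fr k$ in $\fr g$.
\end{lemma}

\begin{proof}
The geodesic through $e$ with velocity $X=AP$ has the form $\gamma(t)=\exp(t(X+W))\exp(-tW)$ with $W\in\fr k$. For $V\in\fr g$, let $V^*$ be the right-invariant vector field with value $V$ at $e$. It is a Killing field. Left translation to $e$ sends $\dot\gamma(t)$ and $V^*(\gamma(t))$ to
\[
\op{Ad}_{\exp tW}X\qquad\text{and}\qquad \op{Ad}_{\exp tW}\op{Ad}_{\exp(-t(X+W))}V .
\]
Hence $g(\dot\gamma,V^*)=Q(P,\op{Ad}_{\exp(-t(X+W))}V)$. This is constant in $t$ for every $V$, so $[X+W,P]=0$, that is, $F(P)=[W,P]$.

If $[Z,\fr k]=0$, then $Q(Z,F(P))=Q([Z,W],P)=0$ for every $P$, and $Z\in\fr h$ by \eqref{h}.
\end{proof}

Recall that a metric is \emph{naturally reductive} if, for some transitive isometric action of a Lie group, the isotropy algebra has an isotropy-invariant complement $\fr p$ such that $\langle[X,Y]_{\fr p},X\rangle=0$ for all $X,Y\in\fr p$. Here $\fr p$ is identified with the tangent space.

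\begin{lemma}\label{sufficient}
Suppose that $\xi:\fr g\to\fr h$ is linear and $\op{Ad}_H$-equivariant, and that $[X+\xi X,\Lambda X]=0$ for all $X\in\fr g$. Then $g$ is naturally reductive with respect to $G\times H$.
\end{lemma}

\begin{proof}
The isotropy group of $e$ is the diagonal of $H$, and the orbit map has differential $\pi(V,W)=V-W$. The vectors $\widehat X=(X+\xi X,\xi X)$ satisfy $\pi\widehat X=X$, so they form an invariant complement to the isotropy algebra. We have $\pi[\widehat X,\widehat Y]=[X+\xi X,Y]+[X,\xi Y]$, and thus
\[
\langle\pi[\widehat X,\widehat Y],X\rangle=-Q(Y,[X+\xi X,\Lambda X])-\langle[\xi Y,X],X\rangle .
\]
The first term vanishes by hypothesis, and the second because $\xi Y\in\fr h$.
\end{proof}

\subsection{Reduction to a Cartan subalgebra}

\begin{lemma}\label{key}
Let $g$ be a $G\times K$-g.o. metric and let $\fr s$ be any Cartan subalgebra of $\fr h$. Then
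\[
F(Z+Y)\in[\fr s,Y]\qquad\text{for all } Z\in\fr s,\ Y\in\fr m .
\]
\end{lemma}

\begin{proof}
Fix $Y$, and suppose first that $Z$ is regular. By Lemma \ref{necessary},
\[
F(Z+Y)=[W,Z]+[W,Y]
\]
for some $W\in\fr k\subseteq\fr h$. Both $F(Z+Y)$ and $[W,Y]$ lie in $\fr m$, while $[W,Z]$ lies in $\fr h$. Hence $[W,Z]=0$, so $W\in\fr s$ and $F(Z+Y)\in[\fr s,Y]$. The subspace $[\fr s,Y]$ does not depend on $Z$, so the conclusion extends to all $Z\in\fr s$ by continuity.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

Let $\fr t$ be a Cartan subalgebra of $\fr g$ with $[\fr t,\fr k]\subseteq\fr k$.

\smallskip
\noindent\emph{Step 1: $\fr t\subseteq\fr h$.} Write $Z\in\fr t$ as $Z'+Z''$ with $Z'\in\fr k$ and $Z''\in\fr k^\perp$. Then $[Z'',\fr k]\subseteq\fr k\cap\fr k^\perp=0$, so $Z''\in\fr h$ by Lemma \ref{necessary}. Hence $Z\in\fr h$.

It follows that $\fr t$ is a Cartan subalgebra of $\fr h$ and that the $\fr t$-module $\fr m\subseteq\fr t^\perp$ is a sum of root planes. The symmetric operator $A$ commutes with $\op{ad}_{\fr t}$, so it acts on each $\fr g_\alpha$ as a scalar $a_\alpha$.

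\smallskip
\noindent\emph{Step 2: if $\fr g_\alpha,\fr g_\beta\subseteq\fr m$ and $a_\alpha\neq a_\beta$, then $[\fr g_\alpha,\fr g_\beta]=0$.} Let $X\in\fr g_\alpha$ and $Y\in\fr g_\beta$. Lemma \ref{key} with $Z=0$ gives
\[
(a_\beta-a_\alpha)[X,Y]=F(X+Y)\in[\fr t,X+Y]\subseteq\fr g_\alpha\oplus\fr g_\beta .
\]
But $Q(\fr g_\alpha,[X,Y])=Q([\fr g_\alpha,X],Y)=0$, because $[\fr g_\alpha,X]\subseteq\fr t$. In the same way, $[X,Y]$ is orthogonal to $\fr g_\beta$. Thus $[X,Y]=0$.

\smallskip
\noindent\emph{Step 3: $A$ is scalar on $\fr m$.} We may assume that $\fr m\neq0$. Let $\fr m_1\neq0$ be an eigenspace of $A|_{\fr m}$ and let $\fr m_2$ be the sum of the others. Then $[\fr h,\fr m_1]\subseteq\fr m_1$, and $[\fr m_2,\fr m_1]=0$ by Step 2. The subalgebra generated by $\fr m_1$ is therefore normalized by $\fr h$, $\fr m_1$ and $\fr m_2$. It is a non-zero ideal of the simple algebra $\fr g$, so it equals $\fr g$. Hence $\fr m_2$ is central in $\fr g$, and $\fr m_2=0$.

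\smallskip
We now have $\Lambda|_{\fr m}=\lambda\op{Id}$ for some $\lambda>0$. The operator $\xi=\lambda^{-1}\Lambda-\op{Id}$ is symmetric and vanishes on $\fr m$, so its image lies in $\fr h$. It is $\op{Ad}_H$-equivariant, and $X+\xi X=\lambda^{-1}\Lambda X$ commutes with $\Lambda X$. By Lemma \ref{sufficient}, $g$ is naturally reductive.\qed

\section{Arbitrary subgroups}\label{arbitrary}

In this section $G$ is any compact connected Lie group, $K$ is any closed subgroup, and $g$ is a $G\times K$-g.o. metric. The map $F$ is $\op{Ad}_H$-equivariant, and so is its polarization, the symmetric bilinear map
\[
\Phi(P,P')=F(P+P')-F(P)-F(P')=[P,AP']+[P',AP].
\]

\begin{lemma}\label{linear}
For each Cartan subalgebra $\fr s$ of $\fr h$ there is a linear map $L:\fr s\oplus\fr m\to\fr s$ that vanishes on $[\fr s,\fr m]$ and satisfies $F(P)=[LP,P]$ for all $P\in\fr s\oplus\fr m$.
\end{lemma}

\begin{proof}
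Put $V=\fr s\oplus\fr m$. Since $\fr s$ acts on $V$ by commuting skew-symmetric operators, we can write $V=V_0\oplus\mathbb C^r$, where $Z\in\fr s$ annihilates $V_0$ and multiplies the $j$-th complex coordinate $z_j$ by $i\mu_j(Z)$. Here $\mu=(\mu_1,\dots,\mu_r):\fr s\to\mathbb R^r$ is linear.

By Lemma \ref{key}, $F(P)\in[\fr s,P]$ for all $P\in V$. Thus $F(P)$ has no $V_0$-component, and $z_j(F(P))$ is a real multiple of $iz_j(P)$. Writing $z_j=x+iy$ and $z_j\circ F=u+iv$, we obtain the polynomial identity $xu+yv=0$ on $V$. The linear forms $x,y$ are independent and $u,v$ are quadratic forms. Hence $v=x\ell_j$ and $u=-y\ell_j$ for some real linear form $\ell_j$ on $V$, that is,
\begin{equation}\label{ell}
z_j(F(P))=i\,\ell_j(P)\,z_j(P).
\end{equation}

Put $\ell=(\ell_1,\dots,\ell_r)$, and let $P$ have all coordinates $z_j(P)$ non-zero. Writing $F(P)=[W,P]$ with $W\in\fr s$, we see from \eqref{ell} that $\ell(P)=\mu(W)$. The equivariance of $F$ and \eqref{ell} also give $\ell(\op{Ad}_{\exp Z}P)=\ell(P)$ for $Z\in\fr s$. Such vectors $P$ are dense in $V$. Therefore $\ell(V)\subseteq\mu(\fr s)$ and, by differentiation, $\ell$ vanishes on $[\fr s,\fr m]$. We take $L=\sigma\circ\ell$, where $\sigma:\mu(\fr s)\to\fr s$ is a linear right inverse of $\mu$.
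\end{proof}

\begin{lemma}\label{vanish}
The map $F$ vanishes on $\fr m$.
\end{lemma}

\begin{proof}
Fix a Cartan subalgebra $\fr s$ of $\fr h$ and a triangular decomposition $\fr h^{\mathbb C}=\fr n^-\oplus\fr s^{\mathbb C}\oplus\fr n^+$, and extend $\Phi$ complex bilinearly. By Lemma \ref{necessary}, no non-zero vector of $\fr m$ commutes with $\fr h$. Hence $\fr m^{\mathbb C}$ is a sum of non-trivial irreducible $\fr h^{\mathbb C}$-modules. It suffices to show that $\Phi(E,E')=0$ for any two of them, possibly equal.

Let $v\in E$ be a highest weight vector and let $v'\in E'$ be a lowest weight vector. Their weights are non-zero because the modules are non-trivial, so $v,v'\in[\fr s,\fr m]^{\mathbb C}$. By Lemma \ref{linear}, $F$ vanishes on the subspace $[\fr s,\fr m]$, and therefore $\Phi(v,v')=0$.

Since $\Phi$ is equivariant and $[\fr n^+,v]=0$, the subspace $\{w'\in E':\Phi(v,w')=0\}$ is $\fr n^+$-invariant. It contains $v'$, so it equals $E'$. The $\fr h^{\mathbb C}$-submodule $\{w\in E:\Phi(w,E')=0\}$ then contains $v$, so it equals $E$.
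\end{proof}

\noindent\emph{Proof of Theorem \ref{general}.}
Let $Z\in\fr h$. Choose a Cartan subalgebra $\fr s$ of $\fr h$ containing $Z$, and let $L$ be as in Lemma \ref{linear}. Then $F(Z)=[LZ,Z]=0$. For $Y\in\fr m$, Lemma \ref{vanish} gives $[LY,Y]=F(Y)=0$. Hence
\begin{equation}\label{mixed}
\Phi(Z,Y)=F(Z+Y)=[LZ+LY,Z+Y]=[LZ,Y].
\end{equation}

Let $\fr h_0=\{W\in\fr h:[W,\fr m]=0\}$ and let $\fr h_1$ be its orthogonal complement in $\fr h$. Both are $\op{Ad}_H$-invariant ideals of $\fr h$. Denote by $UZ$ the $\fr h_1$-component of $LZ$. By \eqref{mixed}, $UZ$ is the unique element of $\fr h_1$ such that
\[
[UZ,Y]=\Phi(Z,Y)\qquad\text{for all }Y\in\fr m .
\]
This description shows that $UZ$ does not depend on the choice of $\fr s$ and $L$, and that $U:\fr h\to\fr h_1$ is linear and $\op{Ad}_H$-equivariant. Moreover, $[UZ,Z]=0$, since it is the $\fr h_1$-component of $[LZ,Z]$.

Writing $P_{\fr h}$ for the $\fr h$-component of $P$, we can now restate \eqref{mixed} as
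\[
[P,AP]=[U(P_{\fr h}),P]\qquad\text{for all }P\in\fr g .
\]
Substituting $P=\Lambda X$, we find that the linear equivariant map $\xi X=U((\Lambda X)_{\fr h})$ satisfies $[X+\xi X,\Lambda X]=0$. By Lemma \ref{sufficient}, $g$ is naturally reductive.\qed

\medskip
\noindent\emph{Proof of Corollary \ref{answer}.}
Naturally reductive metrics are geodesic orbit (\cite{KoVa}). For the converse we use the theorem of Ochiai and Takahashi (\cite{Ot}): for a left-invariant metric on a compact connected simple Lie group $G$, every isometry in the identity component of the isometry group has the form $z\mapsto xzy^{-1}$ with $x,y\in G$. Such a map is an isometry only if $y\in H$. The homomorphism from $G\times H$ to the isometry group is thus surjective on Lie algebras, and every one-parameter group of isometries comes from one in $G\times H$. A g.o. metric is therefore $G\times H$-geodesic orbit, and Theorem \ref{general} applies.\qed

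\begin{thebibliography}{99}

\bibitem{AlAr} D. V. Alekseevsky and A. Arvanitoyeorgos, \emph{Riemannian flag manifolds with homogeneous geodesics}, Trans. Amer. Math. Soc. 359 (2007), 3769--3789.

\bibitem{AlNik} D. V. Alekseevsky and Yu. G. Nikonorov, \emph{Compact Riemannian manifolds with homogeneous geodesics}, SIGMA 5 (2009), 093, 16 pp.

\bibitem{CheCheDe} H. Chen, Z. Chen and S. Deng, \emph{Compact simple Lie groups admitting left-invariant Einstein metrics that are not geodesic orbit}, C. R. Math. Acad. Sci. Paris 356 (2018), 81--84.

\bibitem{CheCheWo} H. Chen, Z. Chen and J. A. Wolf, \emph{Geodesic orbit metrics on compact simple Lie groups arising from flag manifolds}, C. R. Math. Acad. Sci. Paris 356 (2018); arXiv:1805.01582.

\bibitem{CCYZ} H. Chen, Z. Chen, Z. Yan and F. Zhu, \emph{Classification of $G$-g.o. metrics on compact homogeneous spaces $G/H$ with $G$ simple}, arXiv:2611.15336.

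\bibitem{DaZi} J. E. D'Atri and W. Ziller, \emph{Naturally reductive metrics and Einstein metrics on compact Lie groups}, Mem. Amer. Math. Soc., no. 215 (1979).

\bibitem{Kn} F. Knop, \emph{A Harish-Chandra homomorphism for reductive group actions}, Ann. of Math. 140 (1994), 253--288.

\bibitem{KoVa} O. Kowalski and L. Vanhecke, \emph{Riemannian manifolds with homogeneous geodesics}, Boll. Un. Mat. Ital. B (7) 5 (1991), 189--246.

\bibitem{NikAn} Yu. G. Nikonorov, \emph{On the structure of geodesic orbit Riemannian spaces}, Ann. Global Anal. Geom. 52 (2017); arXiv:1611.01050.

\bibitem{NikEin} Yu. G. Nikonorov, \emph{On left-invariant Einstein Riemannian metrics that are not geodesic orbit}, Transform. Groups 24 (2019), 511--530.

\bibitem{Ot} T. Ochiai and T. Takahashi, \emph{The group of isometries of a left invariant Riemannian metric on a Lie group}, Math. Ann. 223 (1976), 91--96.

\bibitem{So} N. P. Souris, \emph{Einstein Lie groups, geodesic orbit manifolds and regular Lie subgroups}, arXiv:2109.08946.

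\bibitem{SoG2} N. P. Souris, \emph{Geodesic orbit metrics on the compact Lie group $G_2$}, arXiv:2507.11125.

\end{thebibliography}
\end{document}
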